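# Scalar curvature as energy density: short proofs of reductivity and dimensional reduction for the Kähler–Yang–Mills–Higgs equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Cónsul, Garcia-Fernandez and García-Prada proved two principal theorems about the Kähler–Yang–Mills–Higgs equations: a Matsushima–Lichnerowicz theorem and a dimensional reduction theorem. We give short direct proofs of both. They rest on one observation: given the vortex equation, the scalar equation says that the scalar curvature is twice the Yang–Mills–Higgs energy density plus a constant. No infinite-dimensional moment map is used. Our proof of the first theorem also removes the hypothesis $H^1(X,\mathbb R)=0$. Finally, we show that one term in the printed equations must be corrected for that theorem to hold.

## 1. Introduction

### 1.1. The equations

Let $(X,J)$ be a compact connected complex manifold. Let $G$ be a compact Lie group with an invariant inner product $(\cdot,\cdot)$ on $\mathfrak g$, and let $E^c\to X$ be a holomorphic principal $G^c$-bundle, with complex structure $I$.

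Let $(N,\hat J,\hat\omega)$ be a Kähler manifold, possibly non-compact, with a holomorphic $G^c$-action. Assume that $G$ acts by isometries with an equivariant moment map $\hat\mu:N\to\mathfrak g$. Thus $d(\hat\mu,\xi)=\iota_{\xi_N}\hat\omega$, where $\xi_N$ is the vector field generated by $\xi$. Let $\phi$ be a holomorphic section of $E^c\times_{G^c}N$, viewed as a map $E^c\to N$ with $\phi(pu)=u^{-1}\phi(p)$.

The finite-dimensional complex Lie algebra
$$\mathfrak h=\operatorname{Lie}\operatorname{Aut}(X,E^c,\phi)$$
consists of the $G^c$-invariant real-holomorphic vector fields $y$ on $E^c$ with $d\phi(y)=0$.

The unknowns are a Kähler form $\omega$ on $X$ and a reduction $P\subset E^c$ to $G$. Write $g=\omega(\cdot,J\cdot)$ for the metric, $S$ for its scalar curvature, $\Delta=d^*d$, and $\Lambda$ for contraction with $\omega$. Let $A$ be the Chern connection of $P$ and $F$ its curvature. Put
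$$m=\hat\mu\circ\phi\in\Omega^0(\operatorname{ad}P),\qquad 
\Theta(U,V)=\hat\omega\big(d_A\phi(U),d_A\phi(V)\big)-\big(m,F(U,V)\big).$$
For an $\operatorname{Ad}$-invariant $z\in\mathfrak g$, the *Kähler–Yang–Mills–Higgs equations* are
$$\alpha\Lambda F+\beta m=z,\tag{1}$$
$$S+\alpha\Lambda^2(F\wedge F)-4\beta\Lambda\Theta-4(\Lambda F,z)=\text{constant}.\tag{2}$$
Wedge products of $\operatorname{ad}P$-valued forms use the inner product.

These are the moment map equations of [1]: see Propositions 2.1 and 2.2 and formula (3.3) there. Our $z$ is $\alpha$ times that of [1, Proposition 2.1]. The proof of reductivity in [1] starts from the vanishing of this moment map. The gravitating vortex equations of [1, §§4.1, 5.2, 5.3] are special cases of (1)–(2).

In the display [1, (3.9)], the term $-4\Lambda\Theta$ is rewritten as $\Delta|m|^2$. That rewriting is incorrect, and Section 5 shows that reductivity fails for the system as printed. We therefore work with (1)–(2).

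**Theorem A.** *If (1)–(2) has a solution with $\alpha,\beta>0$, then $\mathfrak h$ is reductive.*

With the extra hypothesis $H^1(X,\mathbb R)=0$, this is [1, Theorem 3.6]. The authors expected that the hypothesis could be removed.

The other principal theorem, [1, Theorem 4.2], identifies invariant Kähler–Yang–Mills solutions on the product of $X$ and a flag manifold with gravitating quiver vortices on $X$. It is stated and proved in full as **Theorem B** in Section 4.

### 1.2. Earlier proofs and what is new

For trivial $G$ and $N$ a point, Theorem A is the classical theorem of Matsushima and Lichnerowicz. Theorem B was first proved for certain rank-two bundles over a curve times $\mathbb P^1$ in [3]. In general, the only earlier proofs I know are those of [1].

The proof of reductivity in [1] follows an abstract argument credited there to Donaldson and Wang. It needs:

- the Fujiki–Donaldson theorem that scalar curvature is a moment map;
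- the moment map for the extended gauge group acting on connections, from [2];
- the corresponding moment map on sections;
- a formal Kähler structure on the space of triples $(J,A,\phi)$, and its compatibility with the complexified infinitesimal action.

Our proof needs none of these. Its inputs are the $\partial\bar\partial$-lemma, the textbook first variation of scalar curvature, and the fact that vortices minimise energy, which we reprove. We differentiate the equation $2e-S=\text{constant}$ along one vector field, multiply by one function, and integrate. The result is a sum of three squares.

The proof of Theorem B in [1] compares two moment maps after expanding $\operatorname{Tr}\tilde F^2$ into six terms and evaluating each. We apply Pythagoras' theorem to $|\tilde F|^2$ instead, so no cross terms arise.

Several ingredients are known. The energy identity is Bogomol'nyi's, in the form given by Bradlow [6] and Mundet i Riera [8, §7]. Without a Higgs field, rewriting the scalar equation in terms of $|F|^2$ goes back to [2]. Splitting a holomorphic vector field into a gradient and a divergence-free part is classical. Testing a critical point against a symmetry multiplied by a function is Noether's device.

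## 2. The scalar equation and the energy density

Integrals are over $X$ with its Riemannian volume. On 2-forms we use the norm $|F|^2=\sum_{i<j}|F(e_i,e_j)|^2$, for an orthonormal frame $(e_i)$.

Replacing $\hat\mu$ by $\hat\mu-z/\beta$ removes $z$ from both (1) and (2). In Sections 2 and 3 we therefore take $z=0$. Define
$$e=\alpha|F|^2+\beta|d_A\phi|^2+\frac{\beta^2}{\alpha}|m|^2 .$$
This makes sense for any connection on $P$ and any smooth section.

**Lemma.** *Suppose that (1) holds. Then:*

*(a) equation (2) says that $S-2e$ is constant;*

*(b) for fixed $g$, the pair $(A,\phi)$ is a critical point of $\int e$ among all connections and smooth sections.*

*Proof.* For an arbitrary pair, let $F^-=F^{2,0}+F^{0,2}$ and $\bar\partial_A\phi=\frac12(d_A\phi+\hat J\circ d_A\phi\circ J)$. We use two standard identities of Hermitian linear algebra:
$$|F|^2=|\Lambda F|^2+2|F^-|^2-\tfrac12\Lambda^2(F\wedge F),\tag{3}$$
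$$|d_A\phi|^2=2|\bar\partial_A\phi|^2+2\Lambda\big(\Theta+(m,F)\big).$$
Together they give
$$e=\tfrac1\alpha|\alpha\Lambda F+\beta m|^2+2\alpha|F^-|^2+2\beta|\bar\partial_A\phi|^2
+\Big[2\beta\Lambda\Theta-\tfrac\alpha2\Lambda^2(F\wedge F)\Big].$$
For our pair the three squares vanish. This proves (a).

For (b), it suffices to show that the integral of the bracket is unchanged when the pair is deformed. The form $F\wedge F$ is closed with fixed cohomology class, by Chern–Weil theory. The closed form $\hat\omega-d(\hat\mu,A)$ on $P\times N$ descends to $P\times_GN$, by the definition of $\hat\mu$. It changes by an exact form when $A$ changes, and its pullback by the section $\phi$ is $\Theta$. So $\Theta$ is also closed with fixed class. ∎

## 3. Proof of Theorem A

Let $y\in\mathfrak h$ cover the real-holomorphic vector field $Y$ on $X$. Write
$$A(y)=\chi+i\xi,\qquad \chi,\xi\in\Omega^0(\operatorname{ad}P).$$

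The form $L_Y\omega$ is real, exact and of type $(1,1)$. By the $\partial\bar\partial$-lemma it equals $2i\partial\bar\partial f=L_{\nabla f}\omega$ for some real function $f$. Hence
$$Z=Y-\nabla f$$
preserves $\omega$. Let $\zeta$ be the invariant vector field on $P$ that covers $Z$ and has $A(\zeta)=\chi$. Put
$$\dot g=L_Zg,\qquad \dot A=L_\zeta A=d_A\chi+\iota_ZF,\qquad \dot\phi=d\phi(\zeta)=d_A\phi(Z)-\chi_N .$$
We shall show that all three vanish.

We have $\dot g=\omega(\cdot,(L_ZJ)\cdot)$, and $L_ZJ$ anticommutes with $J$. So $\dot g(J\cdot,J\cdot)=-\dot g$, and therefore
$$\dot g\ \text{ is pointwise orthogonal to every $J$-invariant symmetric 2-tensor.}\tag{4}$$

### Step 1. The scalar curvature

The first variation of scalar curvature [5, Theorem 1.174] gives
$$Z(S)=\nabla^i\nabla^j\dot g_{ij}+\Delta\langle g,\dot g\rangle-\langle\operatorname{Ric},\dot g\rangle .$$
The last two terms vanish by (4). The tensor $L_Yg=\dot g+2\nabla^2f$ is $J$-invariant, so it too is orthogonal to $\dot g$. Integrating by parts,
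$$\int f\,Z(S)=\int\langle\nabla^2f,\dot g\rangle=-\tfrac12\|\dot g\|^2 .\tag{5}$$

### Step 2. The vortex equation

Since $A$ has type $(1,0)$ on $E^c$ and $y$ is holomorphic, the form
$$L_yA=(d_A\chi+\iota_YF)+i\,d_A\xi$$
has type $(1,0)$. This means that $d_A\chi+\iota_YF=d_A\xi\circ J$. Also, $d\phi(y)=0$ reads $d_A\phi(Y)=\chi_N+\hat J\xi_N$. Substituting $Y=Z+\nabla f$ gives
$$d_A\xi\circ J=\dot A+\iota_{\nabla f}F,\qquad \hat J\xi_N=\dot\phi+d_A\phi(\nabla f).\tag{6}$$

Because $Z$ preserves $\omega$, differentiating (1) along $\zeta$ gives
$$\alpha\Lambda d_A\dot A+\beta\,d\hat\mu(\dot\phi)=0.$$
Pair this with $\xi$ and integrate, using
$$\int(\xi,\Lambda d_A\dot A)=-\int\Lambda(d_A\xi\wedge\dot A)=\int\langle d_A\xi\circ J,\dot A\rangle,
\qquad (\xi,d\hat\mu(\dot\phi))=\langle\hat J\xi_N,\dot\phi\rangle .$$
By (6), the result is
$$\alpha\|\dot A\|^2+\beta\|\dot\phi\|^2+\int q=0,\qquad
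q:=\alpha\langle\iota_{\nabla f}F,\dot A\rangle+\beta\langle d_A\phi(\nabla f),\dot\phi\rangle .\tag{7}$$

### Step 3. The energy density

Let $e'(a,s)$ be the pointwise first variation of $e$ when $(A,\phi)$ moves in the direction $(a,s)$ and $g$ is fixed. It equals
$$2\alpha\langle F,d_Aa\rangle+2\beta\langle d_A\phi,\nabla s\rangle$$
plus terms linear in $(a,s)$ that contain no derivatives of $a$ or $s$. Here $\nabla s$ is defined by $A$ and the Levi-Civita connection of $N$. The Leibniz rule gives
$$e'(f\dot A,f\dot\phi)=f\,e'(\dot A,\dot\phi)+2q.\tag{8}$$

Pulling back $(g,A,\phi)$ by the flow of $\zeta$ pulls back $e$ by the flow of $Z$. Hence $Z(e)=e'(\dot A,\dot\phi)-\langle T,\dot g\rangle$, where
$$T(U,V)=\alpha\langle\iota_UF,\iota_VF\rangle+\beta\langle d_A\phi(U),d_A\phi(V)\rangle .$$
The tensor $T$ is $J$-invariant, since $F$ has type $(1,1)$ and $d_A\phi$ is complex linear. So $Z(e)=e'(\dot A,\dot\phi)$ by (4).

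The left side of (8) integrates to zero by part (b) of the Lemma. With (7), this gives
$$\int f\,Z(e)=2\alpha\|\dot A\|^2+2\beta\|\dot\phi\|^2.\tag{9}$$

### Step 4. Conclusion

By part (a) of the Lemma, $2e-S$ is constant. So (5) and (9) give
$$\boxed{\,0=\int f\,Z(2e-S)=\tfrac12\|\dot g\|^2+4\alpha\|\dot A\|^2+4\beta\|\dot\phi\|^2 .\,}$$
Thus $\zeta$ preserves $\omega$, $g$, $J$, $A$ and $\phi$. Since $J$ and $A$ determine $I$, the $G^c$-invariant extension of $\zeta$ to $E^c$ lies in $\mathfrak h$.

Let $\mathfrak k\subset\mathfrak h$ be the real subalgebra of fields that are tangent to $P$ and whose projections preserve $\omega$. Then $\zeta\in\mathfrak k$. The field $\eta=-I(y-\zeta)\in\mathfrak h$ has $A(\eta)=\xi$ and covers the Hamiltonian field $-J\nabla f$, so $\eta\in\mathfrak k$ as well. Since $y=\zeta+I\eta$, we have
$$\mathfrak h=\mathfrak k+I\mathfrak k .$$

Elements of $\mathfrak k$ preserve $g$ and the Chern connection. They are therefore Killing fields of the metric $g+(A,A)$ on the compact manifold $P$. The $L^2$ inner product on $\mathfrak k$ is then $\operatorname{ad}$-invariant, so $\mathfrak k$ is reductive. Hence $\mathfrak k\otimes\mathbb C$ and its quotient $\mathfrak h$ are reductive. ∎

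**Remark.** If $H^1(X,\mathbb R)=0$, the sum is direct, as in [1]. Indeed, let $y\in\mathfrak k\cap I\mathfrak k$. Then $A(y)=0$, and both $Y$ and $JY$ preserve $\omega$. So $\iota_Y\omega=g(JY,\cdot)$ is closed and coclosed, which forces $y=0$.

## 4. Dimensional reduction

### 4.1. Statement

Let $K^c$ be a connected, simply connected, complex semisimple group with maximal compact subgroup $K$. Let $B$ be a flag manifold of $K^c$, with a $K$-invariant Kähler form $\omega_B$. Give $X\times B$ the Kähler form $\tilde\omega=\omega+\omega_B$. Let $\tilde E$ be a $K^c$-equivariant holomorphic vector bundle on $X\times B$, with a $K$-invariant Hermitian metric.

The theorem is phrased in terms of the Hermitian quiver bundle that corresponds to $\tilde E$. We recall this correspondence from [4, Theorem 2.5, §§3.4.5, 4.2.4]; it is also the starting point in [1]. There is a finite orthogonal decomposition
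$$\tilde E=\bigoplus_\lambda E_\lambda\otimes\mathcal O_\lambda$$
with the following properties.

- The $E_\lambda$ are Hermitian holomorphic bundles on $X$, with curvatures $F_\lambda$.
- The $\mathcal O_\lambda$ are homogeneous bundles on $B$ of ranks $\sigma_\lambda$, given by pairwise inequivalent irreducible representations of the isotropy group in $K$. Their invariant connections have curvatures $F'_\lambda$ with $i\Lambda_BF'_\lambda=\mu_\lambda\operatorname{Id}$.
- The Chern connection of $\tilde E$ is the sum of the product connections plus
$$\theta=b-b^*,\qquad b=\sum_a\phi_a\otimes\eta_a .$$
Here $a$ runs over the arrows $ta\to ha$ of a quiver without loops, $\phi_a:E_{ta}\to E_{ha}$ is holomorphic, and $\eta_a$ is an invariant $(0,1)$-form on $B$ with values in $\operatorname{Hom}(\mathcal O_{ta},\mathcal O_{ha})$.
- The $\eta_a$ are pointwise orthonormal: $-i\Lambda_B\operatorname{Tr}(\eta_a\wedge\eta_{a'}^*)=\delta_{aa'}$ for arrows with the same head and tail.

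Let $\tilde F$ be the curvature of $\tilde E$, and $\tilde\mu$ its normalised slope. Put
$$k_\lambda=i\Lambda F_\lambda,\qquad 
C_\lambda=\sum_{ha=\lambda}\phi_a\phi_a^*-\sum_{ta=\lambda}\phi_a^*\phi_a,\qquad 
\nu_\lambda=\tilde\mu-\mu_\lambda .$$
In the notation of [1], $C_\lambda=[\phi,\phi^*]_\lambda$ and $\nu_\lambda=\tau_\lambda/\sigma_\lambda$.

**Theorem B.** *The Kähler–Yang–Mills equations*
$$i\Lambda_{\tilde\omega}\tilde F=\tilde\mu\operatorname{Id},\tag{10a}$$
$$S_{\tilde\omega}-\alpha\Lambda_{\tilde\omega}^2\operatorname{Tr}\tilde F^2=\text{constant}\tag{10b}$$
*hold if and only if the gravitating quiver vortex equations hold:*
$$\sigma_\lambda k_\lambda+C_\lambda=\sigma_\lambda\nu_\lambda\operatorname{Id}\quad\text{for all }\lambda,\tag{11a}$$
$$S-\alpha\sum_\lambda\sigma_\lambda\Lambda^2\operatorname{Tr}F_\lambda^2
+2\alpha\sum_a\big(\Delta+2(\nu_{ha}-\nu_{ta})\big)|\phi_a|^2=\text{constant}.\tag{11b}$$

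The values of the two constants are determined by integration.

### 4.2. Proof

We use the norm $|u|^2=\operatorname{Tr}(uu^*)$, and write $\equiv$ for equality up to an additive constant. For a unitary curvature of type $(1,1)$, identity (3) reads
$$\Lambda^2\operatorname{Tr}F^2=2|F|^2-2|\Lambda F|^2.\tag{12}$$

Split $\tilde F=F_X+F_{\rm mix}+F_B$ according to whether two, one or none of the form indices lie along $X$. These three parts are orthogonal. They are
$$F_X=\bigoplus F_\lambda\otimes 1,\qquad 
F_{\rm mix}=W-W^*,\qquad
F_B=\bigoplus 1\otimes F'_\lambda+d_B\theta+\theta\wedge\theta,$$
where $W=\sum_a d_A\phi_a\wedge\eta_a$, and $d_A$, $d_B$ are the covariant derivatives along the two factors.

**The first equations.** This part is known [4, Theorem 4.13], and we include the short argument. By Schur's lemma, $i\Lambda_BF_B=\bigoplus u_\lambda\otimes1$ for endomorphisms $u_\lambda$ of $E_\lambda$. Take the trace over $\mathcal O_\lambda$ in the $\lambda$-th diagonal block. The term $d_B\theta$ has no diagonal blocks, and the $(1,1)$-part of $\theta\wedge\theta$ is $-b\wedge b^*-b^*\wedge b$. Orthonormality of the $\eta_a$ gives
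$$\sigma_\lambda u_\lambda=\sigma_\lambda\mu_\lambda+C_\lambda .$$
Equation (10a) says that $k_\lambda+u_\lambda=\tilde\mu$ for all $\lambda$, which is (11a).

Assume from now on that these equivalent equations hold. We show that the left sides of (10b) and (11b) are both $\equiv S-2\alpha\epsilon$, where
$$\epsilon=\sum_\lambda\sigma_\lambda\big(|F_\lambda|^2+|k_\lambda|^2\big)+2\sum_a|d_A\phi_a|^2 .$$

**Equation (10b).** Since $B$ is homogeneous, $S_{\tilde\omega}\equiv S$. By (12) and (10a), the left side of (10b) is $\equiv S-2\alpha|\tilde F|^2$.

The forms $W$ and $W^*$ have different types along $B$, so they are orthogonal. Thus
$$|F_X|^2=\sum_\lambda\sigma_\lambda|F_\lambda|^2,\qquad |F_{\rm mix}|^2=2\sum_a|d_A\phi_a|^2 .$$

The function $\Lambda_B^2\operatorname{Tr}F_B^2$ is $K$-invariant, hence constant on each fibre $\{x\}\times B$. Its integral over that fibre is independent of $x$, because $\operatorname{Tr}\tilde F^2$ is closed. It is therefore constant on $X\times B$. Applying (12) on the fibres,
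$$|F_B|^2\equiv|\Lambda_BF_B|^2=\sum_\lambda\sigma_\lambda|\tilde\mu-k_\lambda|^2\equiv\sum_\lambda\sigma_\lambda|k_\lambda|^2 .$$
The last step uses that $\sum\sigma_\lambda\operatorname{Tr}k_\lambda$ is constant, by (11a) and $\sum\operatorname{Tr}C_\lambda=0$. Adding the three parts gives $|\tilde F|^2\equiv\epsilon$, as required.

**Equation (11b).** The Bochner formula for the holomorphic sections $\phi_a$ gives
$$\sum_a\Delta|\phi_a|^2=2\sum_\lambda\operatorname{Tr}(k_\lambda C_\lambda)-2\sum_a|d_A\phi_a|^2 .$$
Also $\sum_a(\nu_{ha}-\nu_{ta})|\phi_a|^2=\sum_\lambda\nu_\lambda\operatorname{Tr}C_\lambda$. By (11a),
$$\operatorname{Tr}\big((k_\lambda+\nu_\lambda)C_\lambda\big)=\sigma_\lambda\operatorname{Tr}(\nu_\lambda^2-k_\lambda^2)\equiv-\sigma_\lambda|k_\lambda|^2 .$$
Using (12) for each $F_\lambda$, the left side of (11b) is therefore
$$\equiv S-2\alpha\sum_\lambda\sigma_\lambda\big(|F_\lambda|^2-|k_\lambda|^2\big)
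-4\alpha\sum_\lambda\sigma_\lambda|k_\lambda|^2-4\alpha\sum_a|d_A\phi_a|^2
=S-2\alpha\epsilon .\qquad∎$$

## 5. The printed form of the scalar equation

This section is not used in the proofs above. It explains why Theorem A has to be stated for (2).

The display [1, (3.9)] consists of (1) and
$$S+\beta\Delta|m|^2+\alpha\Lambda^2(F\wedge F)-4\alpha(\Lambda F,z)=\text{constant}.\tag{13}$$
The factor $\alpha$ in the last term comes from using two normalisations of $z$, and is immaterial when $\alpha=1$. The substantial difference is the identity $-4\Lambda\Theta=\Delta|m|^2$, asserted in the proof of [1, Proposition 3.1].

When $N$ is a unitary representation with its quadratic moment map, the Bochner formula gives
$$-4\Lambda\Theta=-2|d_A\phi|^2+4(m,\Lambda F)=\Delta|\phi|^2,$$
whereas $|m|^2$ is quartic in $\phi$. The vortex equations in [1, §§4.1, 5.2, 5.3] contain the correct term $\Delta|\phi|^2$. In particular, the deduction of Yang's conjecture in [1, §5.2] is unaffected and can be made from Theorem A.

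**Proposition.** *There is a solution of (1) and (13) on $X=\mathbb P^1$, with $\alpha=\beta=1$, for which $\mathfrak h$ is not reductive.*

We use the rank-two case of the existence theorem for stable extensions [7, §3]:

> Let $V$ be a rank-two holomorphic bundle on a compact Riemann surface of area $2\pi$, and let $L\subset V$ be a line subbundle. Let $\tau_1<\tau_2$ satisfy $\tau_1+\tau_2=\deg V$. Suppose that $\deg L<\tau_1$ and that every other line subbundle has degree less than $\tau_2$. Then $V$ has a Hermitian metric with $i\Lambda F=\tau_1\pi_L+\tau_2(1-\pi_L)$, where $\pi_L$ is the orthogonal projection onto $L$.

*Proof.* Take the round metric of area $2\pi$ on $\mathbb P^1$. Let $V=\mathcal O(1)\oplus\mathcal O$, and embed $L=\mathcal O(-1)$ in $V$ by $(x_1^2,x_0)$. Every line subbundle of $V$ has degree at most $1$. The quoted theorem applies with $\tau_1=-\frac12$ and $\tau_2=\frac32$, and gives a metric with
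$$i\Lambda F+2\pi_L=\tfrac32\operatorname{Id}.$$

This is (1) for $G=U(2)$, $N=\mathbb P(\mathbb C^2)$, $z=-\frac{3i}2\operatorname{Id}$, and the section $\phi$ defined by $L$. Here the Fubini–Study form is scaled so that $\hat\mu(\ell)=-2i\pi_\ell$. The functions $S$, $|m|^2$ and $(\Lambda F,z)$ are constant, and $F\wedge F=0$. So (13) holds.

An automorphism of $(\mathbb P^1,V,L)$ preserves the unique subbundle $\mathcal O(1)\subset V$. It therefore fixes the point $x_0=0$, the only point where this subbundle coincides with $L$.

Conversely, for $s\ne0$, the substitution $x_1\mapsto sx_1+tx_0$ has the same effect on $(x_1^2,x_0)$ as
$$\begin{pmatrix}s^2&2st\,x_1+t^2x_0\\0&1\end{pmatrix}\in\operatorname{Aut}V .$$
So every automorphism of $\mathbb P^1$ fixing that point lifts to $(V,L)$.

The image of $\mathfrak h$ in $\mathfrak{sl}_2(\mathbb C)$ is thus a Borel subalgebra, which is not reductive. Since quotients of reductive Lie algebras are reductive, $\mathfrak h$ is not reductive. ∎
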